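# Optimal Automata and Unconditional Compositionality for Dominant Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dominant strategies let the processes of a distributed system be synthesized one at a time, but they need not compose for liveness specifications. Finkbeiner and Passing addressed this with delay-dominance. They proved it compositional under a bad-prefix criterion and recognized it with a universal co-Büchi automaton of size $2^{O(|\varphi|^2)}$. We improve both results. First, we recognize delay-dominance with $2^{O(|\varphi|)}$ states for the standard automaton of an LTL formula $\varphi$, and with $2^{O(n\log n)}$ states for any alternating co-Büchi automaton with $n$ states. Both bounds are optimal up to the constant in the exponent. Second, we show that delay-dominance is not compositional in general, strictly weaken the criterion, and decide compositionality exactly. We then introduce deadline-dominance, a variant that implies remorsefree dominance and is compositional for *every* LTL formula and architecture. It is also recognized with $2^{O(|\varphi|)}$ states.

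## 1 Introduction

Compositional synthesis constructs a distributed system by solving a separate synthesis problem for each process. A single process can rarely guarantee the specification, so it has to be held to a weaker standard. *Remorsefree dominance* [4, 5] asks it to satisfy the specification whenever some choice of its own outputs would have done so.

For safety specifications, dominant strategies compose to a dominant strategy [5]. For liveness they may not. Let two processes control the messages $m_1$ and $m_2$, respectively, and observe each other. Consider

$$\varphi_{\mathrm{tog}}=\bigwedge_{i=1,2}(\square\lozenge m_i\wedge\square\lozenge\neg m_i).$$

It is dominant to start silently and then copy the last move of the other process. If both processes do so, nothing is ever sent.

*Delay-dominance*, due to Finkbeiner and Passing [8], compares strategies by the timing of their visits to rejecting states of an alternating automaton. Their results have two limitations. (i) Compositionality is proved only for automata that ensure bad prefixes, and we shall see that no automaton for $\square\lozenge m_1\wedge\square\lozenge m_2$ does. (ii) The automaton used for synthesis has $2^{O(|\varphi|^2)}$ states, whereas $2^{O(|\varphi|)}$ suffice for winning strategies.

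In this paper, we address both limitations. We first show that delay-dominance amounts to minimizing an ordinal, the *delay rank* of a computation. This yields a weaker criterion for compositionality. It also shows that some criterion is needed, since the copying strategies above are delay-dominant. The failure can occur only at transfinite ranks. Comparing computations of such ranks by the deadlines they meet gives *deadline-dominance*, which composes without any hypothesis (Theorem 14).

We then construct automata with $2^{O(|\varphi|)}$ states for both notions (Theorem 18) and prove matching lower bounds (Theorem 19). The time bound for synthesis drops from $2^{2^{O(|\varphi|^2)}}$ to $2^{2^{O(|\varphi|)}}$. The main difficulty is that tracking a rank for every state costs $2^{\Theta(n\log n)}$, which is unavoidable for general automata. For LTL, we show that linearly many bits describe the relevant long-term ranks and that an alternating automaton of linear size can verify them.

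**Related Work.** The closest work is [8]; see also Passing's dissertation [13]. We know of no later improvement of its bounds or its criterion. Remorsefree dominance also composes when only one component affects the liveness part of the specification [7], and for $k$-hypersafety properties in fully informed architectures [9]. Related notions for a single process are studied in [1, 2].

Clemente [3] analyzes fixed-word delayed simulation of nondeterministic Büchi automata by ordinal ranks up to $\omega^2$, refining the ranks of Kupferman and Vardi [11]. For universal automata, the delay-dominance game is such a simulation game. Our Theorem 6 carries his ranking idea over to alternating automata.

Guessing and then checking the long-term behavior of subformulas is the principle behind the LTL translations of Esparza, Křetínský and Sickert [6]. They guess truth values, while we need ranks. Our deadlines use the alternating-color technique of Kupferman, Piterman and Vardi [10]. Reducing liveness to safety in order to obtain compositionality is the idea of bounded dominance [5], which needs a fixed bound and does not imply remorsefree dominance.

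## 2 Preliminaries

**Notation.** A *word* over a finite set $\Sigma$ of variables is a sequence $\sigma\in(2^\Sigma)^\omega$. Its restriction to $X\subseteq\Sigma$ is $\sigma\cap X$. A sequence of words *converges* to $\sigma$ if every prefix of $\sigma$ is a prefix of almost all of them. A set of words is *closed*, or a safety property, if it contains the limits of its convergent sequences.

**LTL.** Formulas are in negation normal form. They are built from constants and literals with $\wedge,\vee,\bigcirc$, until $\mathsf U$ and release $\mathsf R$. We put $\lozenge\psi=\mathit{true}\,\mathsf U\,\psi$ and $\square\psi=\mathit{false}\,\mathsf R\,\psi$. The length $|\varphi|$ is the number of nodes of the syntax tree.

**ω-Automata.** In an alternating co-Büchi automaton (ACA) $\mathcal A=(Q,q_0,\delta,F)$, each $\delta(q,a)$ is a positive Boolean formula over $Q$. Constants are represented by sink states, so its disjunctive normal form is a nonempty set of nonempty *clauses*.

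The *acceptance game* on $\sigma$ has vertices $Q\times\mathbb N$. At $(q,j)$, Eve picks a clause of $\delta(q,\sigma_j)$, Adam picks a state $q'$ in it, and play moves to $(q',j+1)$. States in $F$ and their vertices are *rejecting*, and we also write $F$ for the set of these vertices. The word is accepted if, from $(q_0,0)$, Eve can enforce that $F$ is visited only finitely often.

We abbreviate alternating Büchi, nondeterministic Büchi and universal co-Büchi automata by ABA, NBA and UCA. An NBA read as a UCA accepts the complement language. An ABA with $m$ states has an equivalent NBA with $2^{O(m)}$ states [12], and so does an LTL formula with $m$ distinct subformulas [17].

**The Standard Automaton.** The usual translation [17], in its co-Büchi form, gives an ACA $\mathcal A_\varphi$ for $\varphi$. Its states are the nodes of $\varphi$ and two sinks $\top,\bot$. The root is initial, and $F$ consists of $\bot$ and the until nodes. Constants and literals move to $\top$ if they hold and to $\bot$ otherwise. The function $\delta$ distributes over $\wedge$ and $\vee$, and

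$$\begin{aligned}
\delta(\bigcirc\psi,a)&=\psi,\\
\delta(\psi_1\mathsf U\psi_2,a)&=\delta(\psi_2,a)\vee(\delta(\psi_1,a)\wedge\psi_1\mathsf U\psi_2),\\
\delta(\psi_1\mathsf R\psi_2,a)&=\delta(\psi_2,a)\wedge(\delta(\psi_1,a)\vee\psi_1\mathsf R\psi_2).
\end{aligned}$$

Merging equal subformulas would not change the ranks defined below.

**Architectures and Strategies.** An architecture consists of processes with pairwise disjoint outputs. A *component* is a process or a parallel composition of processes. It has disjoint sets $I,O\subseteq\Sigma$ of inputs and outputs. Its strategies are the functions $s:(2^I)^*\to2^O$.

The *context* of a word $\sigma$ is $\sigma\cap(\Sigma\setminus O)$. The computation of $s$ in this context is the word $s[\sigma]$ with

$$s[\sigma]_j=(\sigma_j\setminus O)\cup s\big((\sigma_0\cap I)\cdots(\sigma_{j-1}\cap I)\big).$$

The words $s[\sigma]\cap(I\cup O)$ are the *traces* of $s$. We allow $I\cup O\ne\Sigma$, so the specification may mention variables that a process cannot see.

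For components with disjoint outputs, $s_1\|s_2$ has outputs $O_1\cup O_2$ and inputs $(I_1\cup I_2)\setminus(O_1\cup O_2)$. Its computation in a given context is the unique word $\tau$ with that context such that $s_1[\tau]=s_2[\tau]=\tau$.

**Synthesis.** A strategy is *winning* if all its computations satisfy $\varphi$. The formula is *realizable* if some composition of strategies for all processes is winning. A UCA *recognizes* the class of strategies all of whose traces it accepts. For a UCA with $N$ states, determinization [14] and a parity game decide in time $2^{N^{O(1)}}$ whether this class is nonempty, and if so return a finite-state member. In running times, we assume $O(|\varphi|)$ variables and processes.

## 3 Delay-Dominance and Liveness Properties

Every output sequence is produced by some strategy. We can therefore state the known notions in terms of alternative words instead of alternative strategies.

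**Definition 1 (Dominance [5] and Delay-Dominance [8]).** A strategy $s$ is (remorsefree) *dominant* for $\varphi$ if $\sigma\models\varphi$ implies $s[\sigma]\models\varphi$ for all $\sigma$.

The *delay-dominance game* $(\mathcal A,\sigma,\sigma')$ runs the acceptance games on $\sigma$ and $\sigma'$ side by side. A round has four moves:

1. Spoiler picks a clause for $\sigma$.
2. Duplicator picks a clause for $\sigma'$.
3. Spoiler picks a state of the clause for $\sigma'$.
4. Duplicator picks a state of the clause for $\sigma$.

Duplicator wins if every visit to $F$ on $\sigma'$ is matched by a simultaneous or later visit to $F$ on $\sigma$. A strategy $s$ is *delay-dominant* for $\mathcal A$ if Duplicator wins $(\mathcal A,\sigma,s[\sigma])$ for all $\sigma$.

**Definition 2 (Bad Prefixes [8]).** A word $\sigma'$ is *optimal* for a component if Duplicator wins $(\mathcal A,\sigma,\sigma')$ for all $\sigma$ with the same context. The ACA *ensures bad prefixes* if, for every component, each non-optimal word has a prefix without optimal extensions. Equivalently, the optimal words of every component form a closed set.

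**Theorem 3 (Finkbeiner and Passing [8]).** *Delay-dominance for an ACA equivalent to $\varphi$ implies dominance for $\varphi$. It is preserved by parallel composition if the ACA ensures bad prefixes. For $\mathcal A_\varphi$, it is recognized by a UCA with $2^{O(|\varphi|^2)}$ states.*

The criterion already excludes a basic liveness specification.

**Example 4.** No ACA for $\varphi_{\mathrm{rec}}=\square\lozenge m_1\wedge\square\lozenge m_2$ ensures bad prefixes. Duplicator wins whenever $\sigma$ is rejected, and loses whenever $\sigma$ is accepted and $\sigma'$ is not (see Theorem 6). Hence every word $\{m_2\}^j\emptyset^\omega$ is optimal for the first process, but the limit $\{m_2\}^\omega$ is not.

## 4 Delay Ranks

In this section, we replace the game on two words by a value that depends on one word only. Fix an ACA with $n$ states and a word $\sigma$. For a set $Y$ of vertices, let

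$$\mathrm{Pre}(Y)=\{(q,j)\mid c\times\{j+1\}\subseteq Y\text{ for some clause }c\text{ of }\delta(q,\sigma_j)\}.$$

**Definition 5 (Delay Rank).** Let $W_0=\emptyset$. Given $W_k$, let $S_k$ be the greatest set with

$$S_k=W_k\cup(\mathrm{Pre}(S_k)\setminus F),$$

and let $W_{k+1}=\bigcup_{d\in\mathbb N}\mathrm{Pre}^d(S_k)$. The *rank* $\mathrm{rk}(v)$ of a vertex is the least ordinal $\omega k+d$ with $v\in\mathrm{Pre}^d(S_k)$, or $\infty$ if there is none. We put $\mathrm{rk}(\sigma)=\mathrm{rk}(q_0,0)$.

A rank is *finite* if it is below $\omega$, and *transfinite* if it is neither finite nor $\infty$. The *best rank* of a context is the least rank of a word with that context.

Intuitively, $k$ counts the visits to $F$ that Adam can postpone for as long as he likes, and $d$ bounds the time in which he can force a visit without spending one of them. Whoever plays Adam on the word of higher rank can outwait the opponent. The proofs of the next two results are in Appendix A.

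**Theorem 6 (Rank Characterization).** *Let $\mathcal A$ be an ACA with $n$ states.*

1. *Accepted words have rank below $\omega n$, and rejected words have rank $\infty$.*
2. *Let $d\in\mathbb N$. If $\mathrm{rk}(\sigma)\le d$, Eve can avoid $F$ from time $d$ on. Otherwise, Adam can force a visit to $F$ at time $d$ or later. The words of rank at most $d$ form a closed set.*
3. *Duplicator wins $(\mathcal A,\sigma,\sigma')$ if and only if $\mathrm{rk}(\sigma')\le\mathrm{rk}(\sigma)$.*

Thus a strategy is delay-dominant exactly if it attains the best rank in every context. All models of $\varphi_{\mathrm{tog}}$ have rank $\omega$, so delay-dominance cannot tell them apart.

**Proposition 7.** *For the standard automaton of $\varphi_{\mathrm{tog}}$, the two copying strategies are delay-dominant, but their composition is not even dominant.*

For positive results, we view a composition as a limit in which the components take turns correcting a word. The proofs for the rest of this section and for Section 5 are in Appendix B.

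**Lemma 8.** *Let $\sigma^0=\sigma$, $\sigma^{2l+1}=s_1[\sigma^{2l}]$ and $\sigma^{2l+2}=s_2[\sigma^{2l+1}]$. Then the words $\sigma^l$ converge to $(s_1\|s_2)[\sigma]$.*

The context of the composition stays fixed along this sequence. Closedness is therefore needed only for the composition, and only within one context at a time.

**Theorem 9 (A Weaker Criterion).** *Let $s_1,s_2$ be delay-dominant for $\mathcal A$ and components $p_1,p_2$. Suppose that, for each context of $p_1\|p_2$, the optimal words with that context form a closed set. Then $s_1\|s_2$ is delay-dominant. The hypothesis holds if $\mathcal A$ ensures bad prefixes. It also holds if no context of $p_1\|p_2$ has a transfinite best rank.*

This strictly extends the compositionality part of Theorem 3. It applies to the standard automaton of $\varphi_{\mathrm{rec}}$, since $\{m_1,m_2\}^\omega$ has rank $0$. It also applies to every nondeterministic co-Büchi automaton, since these have no transfinite ranks by Theorem 6(2).

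## 5 Deadline-Dominance

In this section, we remove the criterion. At transfinite ranks, the corrections of Lemma 8 can postpone an eventuality further and further, until it is lost in the limit. We prevent this by requiring a strategy to keep all deadlines that the alternative keeps.

**Definition 10 (Schedule).** A *schedule* is an infinite set $T\subseteq\mathbb N$. A word *meets* $T$ if it satisfies $\varphi$ under the following reading of until: $\psi_1\mathsf U\psi_2$ holds at $j$ if there is $j'\ge j$ such that $\psi_2$ holds at $j'$, $\psi_1$ holds throughout $[j,j')$, and $|T\cap[j,j')|\le1$.

**Lemma 11.** *A word satisfies $\varphi$ if and only if it meets some schedule. The words that meet a given schedule form a closed set.*

**Definition 12 (Deadline-Dominant Strategy).** Let $\mathcal A$ be an ACA equivalent to $\varphi$. A strategy $s$ is *deadline-dominant* for $\varphi$ and $\mathcal A$ if every word $\sigma$ satisfies one of the following:

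- **(D1)** $\mathrm{rk}(s[\sigma])$ is finite and at most $\mathrm{rk}(\sigma)$.
- **(D2)** $\mathrm{rk}(\sigma)$ is not finite, and $s[\sigma]$ meets every schedule that $\sigma$ meets.

No bound or schedule has to be supplied. The notion departs from delay-dominance only in contexts whose best rank is transfinite.

**Lemma 13.** *Every deadline-dominant strategy is dominant. If no context of a component has a transfinite best rank, then its deadline-dominant and delay-dominant strategies coincide.*

For deadline-dominant strategies, the sequence of Lemma 8 either reaches a finite rank or keeps all its schedules. Both properties survive the limit.

**Theorem 14 (Compositionality of Deadline-Dominance).** *Let $\varphi$ be any LTL formula and $\mathcal A$ any equivalent ACA. In every architecture, if $s_1$ and $s_2$ are deadline-dominant for $\varphi$ and $\mathcal A$, then so is $s_1\|s_2$. If $\varphi$ is realizable, every composition of deadline-dominant strategies for all processes is winning.*

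For $\varphi_{\mathrm{tog}}$ and its standard automaton, flipping $m_i$ in every step is deadline-dominant. It fulfills the eventualities about $m_i$ within one step, which every schedule allows, and it leaves the other conjuncts untouched. So (D2) always holds. The copying strategies are excluded by Theorem 14 and symmetry.

Deadline-dominant strategies need not exist whenever dominant ones do. No compositional strengthening of dominance can avoid this. Suppose that both messages must be sent, with their first occurrences exactly one step apart. Waiting for the other message and then answering is dominant. A strategy that sends at time $j$ without having seen the other message is not dominant, because that message may arrive at time $j$ as well. Hence any two dominant strategies compose to silence, although the specification is realizable.

## 6 Synthesizing Delay-Dominant and Deadline-Dominant Strategies

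By Theorem 6, a violation of delay-dominance consists of a word $\sigma$ and numbers $k<n$ and $d$ with

$$\mathrm{rk}(\sigma)\le\omega k+d<\mathrm{rk}(s[\sigma]).$$

The two inequalities can be checked separately, which avoids the pairs of states used in [8]. We first build linear-size ABAs for them and then assemble the UCA. The proofs are in Appendix C.

### 6.1 Construction of the ABAs

Consider $\mathcal A_\varphi$, which has $n=|\varphi|+2$ states. Every play eventually remains in one state, its *final state*. This state is rejecting, a release node, or $\top$.

**Definition 15 (Hint).** A release node or $\top$, say $q$, *settles at level* $k$ on $\sigma$ if $\mathrm{rk}(q,j)=\omega k$ for almost all $j$. Let $\lambda_\sigma$ map each settling state to its level.

A *hint* is a partial map $\lambda$ from the release nodes and $\top$ to $\{0,\dots,n-1\}$ with $\lambda(\top)=0$. It is *correct* for $\sigma$ if it is a restriction of $\lambda_\sigma$.

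Given a hint, a play is judged by the level of its final state and by one bit, which records whether it visits $F$ at time $d$ or later. We encode a pair $(\sigma,d)$ by marking all positions from $d$ on.

**Lemma 16.** *For every hint $\lambda$ and $k<n$, there are ABAs $\mathcal B^{\le}_{\lambda,k}$ and $\mathcal B^{>}_{\lambda,k}$ with $2n$ states such that the following holds. If $\lambda$ is correct for $\sigma$, then acceptance of $(\sigma,d)$ implies $\mathrm{rk}(\sigma)\le\omega k+d$ and $\mathrm{rk}(\sigma)>\omega k+d$, respectively. For $\lambda=\lambda_\sigma$, the converses hold too.*

Two obstacles remain. There can be $2^{\Theta(n\log n)}$ hints, and checking each entry on its whole subformula can take quadratically many states in total. We overcome both by cutting the syntax tree at the hinted nodes. Each entry is verified within its own piece, and the pieces are disjoint. Moreover, each true level exceeds a level at the boundary of its piece by $0$ or $1$, so three bits per node describe $\lambda_\sigma$.

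**Lemma 17.** *One can construct a set $\Lambda$ of at most $8^n$ hints, and ABAs $\mathcal C_\lambda$ with $O(n)$ states for $\lambda\in\Lambda$, such that for every $\sigma$:*

1. *if $\mathcal C_\lambda$ accepts $\sigma$, then $\lambda$ is correct for $\sigma$;*
2. *$\lambda_\sigma\in\Lambda$, and $\mathcal C_{\lambda_\sigma}$ accepts $\sigma$.*

### 6.2 Construction of the UCAs

An NBA for violations now guesses $k$, $d$ and two hints, and simulates four ABAs of linear size. As in [5, 8], we project the alternative word away and read the result as a UCA.

**Theorem 18 (Automaton Size).** *For every component, one can construct UCAs of the following sizes.*

| Recognized strategies | States |
|---|---|
| (a) delay-dominant for $\mathcal A_\varphi$ | $2^{O(\lvert\varphi\rvert)}$ |
| (b) delay-dominant for an ACA with $n$ states | $2^{O(n\log n)}$ |
| (c) deadline-dominant for $\varphi$ and an equivalent ACA with $n$ states | $2^{O(n+\lvert\varphi\rvert)}$ |

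*For $\mathcal A_\varphi$, strategies of either kind can thus be synthesized in time $2^{2^{O(|\varphi|)}}$ whenever they exist.*

The following lower bounds hold for all recognizing UCAs, however they are constructed.

**Theorem 19 (Optimality).**

1. *There are formulas $\varphi_n$ of length $O(n)$ over three variables such that every UCA recognizing delay-dominance or deadline-dominance for $\mathcal A_{\varphi_n}$ has at least $2^n$ states.*
2. *There are ACAs with $O(n)$ states for which every UCA recognizing delay-dominance has $2^{\Omega(n\log n)}$ states.*
3. *Deciding whether a delay-dominant strategy for $\mathcal A_\varphi$ exists is 2EXPTIME-complete.*

## 7 Compositional Synthesis for All LTL Specifications

Theorems 14 and 18 give a compositional algorithm that is sound for all of LTL: synthesize a deadline-dominant strategy for each process and compose the results.

One may prefer to keep delay-dominance wherever it works. Call it *compositional* for a formula and an architecture if every choice of delay-dominant strategies for $\mathcal A_\varphi$, one per process, has a delay-dominant composition. The traces of the delay-dominant strategies of a process form an ω-regular language, so this property reduces to a language inclusion. The proof is in Appendix D.

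**Theorem 20.** *Whether delay-dominance is compositional for a given formula $\varphi$ and architecture is decidable in time $2^{2^{O(|\varphi|)}}$.*

This test concerns the whole system, but the subsequent synthesis tasks remain separate. Using delay-dominance if it succeeds and deadline-dominance otherwise gives the following.

**Corollary 21.** *For every formula $\varphi$ and architecture, one can compute in time $2^{2^{O(|\varphi|)}}$ a UCA with $2^{O(|\varphi|)}$ states for each process such that:*

1. *every composition of recognized strategies, one per process, is dominant, and it is winning if $\varphi$ is realizable;*
2. *if delay-dominance is compositional, in particular if $\mathcal A_\varphi$ ensures bad prefixes, then exactly the delay-dominant strategies are recognized.*

## 8 Conclusion

Delay-dominance is the minimization of an ordinal rank. This description gives recognizing automata of optimal size up to the constant in the exponent, and it confines the failure of compositionality to transfinite ranks. Treating those ranks by deadlines yields a notion that composes for all LTL formulas, with the same asymptotic automaton size as winning.

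## A Delay Ranks

At a vertex $v$, Eve can force the next vertex into $Y$ if $v\in\mathrm{Pre}(Y)$. Otherwise, Adam can force it out of $Y$. Since $Q$ is finite, $\mathrm{Pre}$ commutes with increasing unions and decreasing intersections. Also $\mathrm{Pre}(\emptyset)=\emptyset$. Induction on $k$ gives

$$W_k=\mathrm{Pre}(W_k)\subseteq S_k\subseteq\mathrm{Pre}(S_k),\qquad S_k\cap F\subseteq W_k,\qquad \mathrm{Pre}(S_k)\setminus F\subseteq S_k.\tag{1}$$

Hence $\mathrm{Pre}^d(S_k)$, $W_k$ and $S_k\setminus W_k$ consist of the vertices of rank at most $\omega k+d$, below $\omega k$, and equal to $\omega k$, respectively. No vertex of rank $\omega k$ is rejecting.

If $S_k=W_k$, the hierarchy is constant from $k$ on. Otherwise, start in $S_k\setminus W_k$, let Eve stay in $S_k$, and let Adam stay outside $W_k$. The resulting play shows that $S_k\setminus W_k$ meets almost every layer $Q\times\{j\}$. These sets are disjoint for different $k$, so at most $n$ of them are nonempty. Thus $S_n=W_n$, and all ranks other than $\infty$ are below $\omega n$.

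For fixed $k$, let $Y_0=Q\times\mathbb N$ and $Y_{i+1}=W_k\cup(\mathrm{Pre}(Y_i)\setminus F)$. Then $S_k=\bigcap_iY_i$. A vertex outside $S_k\cup F$ lies in some $Y_i\setminus Y_{i+1}$, and Adam can force the next vertex out of $Y_i\supseteq S_k$. Call this a *$k$-approach move*. The index $i$ decreases, so repeated $k$-approach moves reach $F$ while staying outside $S_k$.

We use three strategies.

- Eve's *descent* is defined at ranks other than $\infty$. At rank $\omega k$, she forces the play into $S_k$. At rank $\omega k+d+1$, she forces it into $\mathrm{Pre}^d(S_k)$.
- In Adam's *resistance*, at a vertex $v$ he takes the largest $k\le n$ with $v\notin W_k$. If $v\in S_k\cup F$, he forces the play out of $W_k$. Otherwise, he makes a $k$-approach move.
- Adam's *$(k,d)$-attack* starts outside $\mathrm{Pre}^d(S_k)$. In the first $d$ rounds, he forces the play out of $\mathrm{Pre}^{d-1}(S_k),\dots,S_k$ in turn. He then makes $k$-approach moves until the current vertex is rejecting, and continues with resistance.

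Call a play *stationary* if its rank is eventually constant and of the form $\omega k'$.

**Lemma 22.**

1. *Under descent, ranks never increase and the play is stationary. From rank at most $\omega k+d$, it is in $S_k$ after $d$ rounds.*
2. *Under resistance, the play never enters any $W_k$ from outside. It visits $F$ infinitely often or is stationary.*
3. *Under a $(k,d)$-attack, the play stays outside $W_k$ and visits $F$ after at least $d$ rounds. It visits $F$ infinitely often or is stationary.*

*Proof.* Descent strictly decreases every successor rank and never increases a rank, which gives (1). For (2), the number $k$ chosen by Adam never decreases, so it is eventually constant. From then on, every vertex outside $S_k$ leads to a visit to $F$. If there are only finitely many such visits, the play eventually stays in $S_k\setminus W_k$. Part (3) follows from the definition and (2). ∎

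This proof uses only that every step lands in, or avoids, the prescribed set.

### A.1 Rank Characterization (Proof of Theorem 6)

(1) A stationary play visits $F$ finitely often, so descent wins from every rank other than $\infty$. From rank $\infty$, resistance stays outside $W_n$. The play is then not stationary and visits $F$ infinitely often.

(2) Eve uses descent, and Adam uses the $(0,d)$-attack. With the sets $Y_i$ for $k=0$, we have $\mathrm{rk}(\sigma)\le d$ exactly if $(q_0,0)\in\mathrm{Pre}^d(Y_i)$ for all $i$. Each of these conditions depends on only $d+i$ letters. Their conjunction therefore defines a closed set.

(3) Duplicator plays Eve on $\sigma'$ and Adam on $\sigma$. Spoiler has the opposite roles.

Suppose $\mathrm{rk}(\sigma')\le\mathrm{rk}(\sigma)$. If $\mathrm{rk}(\sigma)=\infty$, Duplicator wins by resistance on $\sigma$. Otherwise, she uses descent on $\sigma'$ and plays in phases on $\sigma$. She maintains that, at the start of each phase, the current rank $\omega k+d$ on $\sigma'$ is at most the current rank on $\sigma$.

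- If $d=0$, the vertex on $\sigma'$ is not rejecting. The phase is one round of resistance.
- If $d>0$, she plays a $(k,d-1)$-attack and ends the phase one round after its promised visit to $F$. This visit matches all visits on $\sigma'$ up to that time. The phase lasts at least $d$ rounds.

After either kind of phase, the play on $\sigma'$ is in $S_k$ and the play on $\sigma$ is outside $W_k$. The invariant is restored, and she wins.

Now suppose $\mathrm{rk}(\sigma)=\omega k+d<\mathrm{rk}(\sigma')$. Spoiler uses descent on $\sigma$ and a $(k,d)$-attack on $\sigma'$. At the promised visit to $F$, the rank on $\sigma$ is at most $\omega k$. If it equals $\omega k$ from that moment on, the visit is never matched. Otherwise, it is at some point below $\omega k$, while the rank on $\sigma'$ is still at least $\omega k$. Spoiler then starts again with a smaller $k$. This happens only finitely often, so he wins. ∎

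### A.2 Failure of Compositionality (Proof of Proposition 7)

Fix a model of $\varphi_{\mathrm{tog}}$. All vertices of the four $\lozenge$-nodes have finite rank. The set consisting of $W_1$ and the vertices of the root and the four $\square$-nodes is a post-fixed point of the equation for $S_1$. Hence the model has rank at most $\omega$.

Given $d$, Adam can stay in $\square\lozenge m_1$ until a position $j\ge d$ without $m_1$, unless Eve lets him move to $\bot$ earlier. At position $j$, every clause contains a rejecting state. So the rank exceeds every $d$ and equals $\omega$.

By Theorem 6, delay-dominance and dominance therefore coincide. A copying strategy is dominant, because it toggles infinitely often whenever the other process does. The composition produces $\emptyset^\omega$, although $\varphi_{\mathrm{tog}}$ has a model. ∎

## B Compositionality

### B.1 Composition as a Limit (Proofs of Lemma 8 and Theorem 9)

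Let $\tau=(s_1\|s_2)[\sigma]$. All $\sigma^l$ agree with $\tau$ outside $O_1\cup O_2$. Suppose one of them agrees with $\tau$ before position $j$. Outputs depend only on earlier letters, and $s_i[\tau]=\tau$. Applying $s_i$ therefore preserves this agreement and makes the $O_i$-part of position $j$ agree as well. It does not alter the rest of that position. Thus $\sigma^l$ agrees with $\tau$ before position $j$ for all $l\ge2j$. This proves Lemma 8.

For Theorem 9, fix a context of $p_1\|p_2$ and a word $\sigma$ of best rank in it. By Theorem 6(3), ranks do not increase along $\sigma^0,\sigma^1,\dots$, so all these words are optimal. By closedness, so is their limit, which is the computation of $s_1\|s_2$ in this context.

If $\mathcal A$ ensures bad prefixes, the set in question is the intersection of two closed sets: the optimal words and the words with the given context. If the best rank is finite, it is closed by Theorem 6(2). If the best rank is $\infty$, it consists of all words with the given context. ∎

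### B.2 Schedules (Proofs of Lemmas 11 and 13)

The scheduled reading strengthens until, and all operators are monotone. Hence a word that meets a schedule satisfies $\varphi$.

Conversely, let $\sigma\models\varphi$. Choose $t_0<t_1<\cdots$ such that every until subformula that holds at a position at most $t_i$ has a witness at most $t_{i+1}$. Let $T=\{t_0,t_1,\dots\}$. For an until that holds at $j$, take the least $i$ with $j\le t_i$. Its witness $j'\le t_{i+1}$ satisfies $T\cap[j,j')\subseteq\{t_i\}$. By induction on subformulas, both readings agree everywhere on $\sigma$. So $\sigma$ meets $T$.

For fixed $T$, the set of words on which a subformula holds at a given position is closed, again by induction. An until has finitely many possible witnesses, so it gives a finite union of finite intersections. A release gives an intersection of finite unions. The other cases are immediate. This proves Lemma 11.

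For Lemma 13, let $s$ be deadline-dominant and $\sigma\models\varphi$. Under (D1), $s[\sigma]$ has finite rank. Under (D2), it meets a schedule. In both cases it satisfies $\varphi$.

Now fix a context. If its best rank is $\infty$, none of its words meets a schedule, and neither notion imposes a requirement. If its best rank is a finite $d$, then a word of rank $d$ must satisfy (D1). So the computation must have rank $d$, which in turn gives (D1) for all words with this context. This is exactly the requirement of delay-dominance. ∎

### B.3 Compositionality of Deadline-Dominance (Proof of Theorem 14)

Fix $\sigma$, and consider the words $\sigma^l$ of Lemma 8 and their limit $\tau=(s_1\|s_2)[\sigma]$.

Suppose some $\sigma^l$ has finite rank, and let $d$ be the rank of the first such word. Then $d\le\mathrm{rk}(\sigma)$, since either this word is $\sigma$ or $\mathrm{rk}(\sigma)$ is not finite. All later steps must satisfy (D1), so all later words have rank at most $d$. By Theorem 6(2), $\mathrm{rk}(\tau)\le d$. Hence (D1) holds for $s_1\|s_2$ and $\sigma$.

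Otherwise, every step satisfies (D2). Each schedule met by $\sigma$ is then met by all $\sigma^l$, and by Lemma 11 also by $\tau$. Hence (D2) holds for $s_1\|s_2$ and $\sigma$.

By induction and Lemma 13, a composition for all processes is dominant. If $\varphi$ is realizable, every context of the whole system has a model, so the composition is winning. ∎

## C Automaton Construction

### C.1 Comparing a Rank with a Threshold (Proof of Lemma 16)

Both ABAs have states $(q,b)\in Q\times\{0,1\}$. The bit starts at $0$ and is set permanently when a rejecting state reads a marked position.

- $\mathcal B^\le_{\lambda,k}$ follows $\delta$. A state $(q,b)$ is accepting if $\lambda(q)$ is defined and $\lambda(q)+b\le k$.
- $\mathcal B^>_{\lambda,k}$ follows the dual of $\delta$, with $\wedge$ and $\vee$ exchanged. A state $(q,b)$ is accepting if $q\in F$, or if $\lambda(q)$ is defined and $\lambda(q)+b>k$.

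They accept exactly if Eve, respectively Adam, can enforce that the final pair $(q,b)$ is accepting.

Let $\lambda=\lambda_\sigma$. If $\mathrm{rk}(\sigma)\le\omega k+d$, descent yields a final state that settles at a level $k'\le k$. If $b=1$, the play has visited $S_k\cap F\subseteq W_k$, so $k'<k$. Thus $\mathcal B^\le_{\lambda,k}$ accepts. If $\mathrm{rk}(\sigma)>\omega k+d$, the $(k,d)$-attack sets $b=1$. Its final state is rejecting or settles at a level at least $k$. Thus $\mathcal B^>_{\lambda,k}$ accepts.

Now let $\lambda$ be any correct hint. A pair that is accepting in one of the two automata for $\lambda$ is not accepting in the other automaton for $\lambda_\sigma$. If an automaton for $\lambda$ accepted although its inequality failed, playing the accepting strategy against the strategy of the previous paragraph would give a contradiction. ∎

### C.2 Verifying Hints (Proof of Lemma 17)

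**Local games.** Let $\lambda$ have domain $P$, and let $q\in P\setminus\{\top\}$. The *exits* of $q$ are $\top$ and the topmost nodes of $P$ strictly below $q$. The *region* of $q$ is its subtree without the subtrees of its exits. Regions are pairwise disjoint, and every state other than $\top$ is an exit of at most one node.

The *local game* from $(q,j)$ is the acceptance game with each round played top-down on the recursively defined formula $\delta(r,\sigma_i)$, where $(r,i)$ is the current vertex. Eve resolves disjunctions and Adam resolves conjunctions. The game stops as soon as the evaluation starts at or reaches the subformula $\delta(p,\sigma_i)$ for an exit $p$. We then call $(p,i)$ the *exit vertex*. Stopping within a round ensures that only the region, its exits and $\bot$ are ever visited.

A play that stops at $p$ has *score* $2\lambda(p)+b$, where $b=1$ if one of its rounds started at a rejecting vertex, and $b=0$ otherwise. An infinite play with a rejecting final state has score $\infty$. Other plays have no score. A play *idles* if it stays in $q$ forever.

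**The automaton.** The ABA $\mathcal C_\lambda$ checks the following for each $q\in P\setminus\{\top\}$, with $k=\lambda(q)$. For almost all $j$, in the local game from $(q,j)$:

- **(a)** Eve can enforce idling or a score at most $2k$.
- **(b)** Adam can enforce idling or a score at least $2k$.
- **(c)** If $k\ge1$, Adam can enforce a score at least $2k-1$.

For each condition, take as states the region, its exits and $\bot$, paired with the bit $b$. Use $\delta$ for (a) and its dual for (b) and (c). Replace each exit subformula by true or false, according to whether its score meets the bound. The state $q$ is accepting for (a) and (b), and the states in $F$ are accepting for (b) and (c). Two further states express "for almost all $j$". The sizes of all regions and exit sets sum to $O(n)$, so $\mathcal C_\lambda$ has $O(n)$ states.

**Scores and ranks.** The strategies of Appendix A apply to local games. Evaluate the formula by making a state true if its next vertex lies in $Y$. Eve forces the play into $Y$ by choosing true subformulas, and Adam forces it out of $Y$ by choosing false ones. If the game stops in that round, the exit vertex is accordingly inside or outside $\mathrm{Pre}(Y)$.

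Exit vertices are not rejecting. So by (1), for $Z=S_m$ or $Z=W_m$, the exit vertex lies in $Z$ if Eve was forcing into a subset of $Z$. It lies outside $Z$ if Adam was forcing out of a superset of $Z$.

Assume that every exit $p$ of $q$ has rank $\omega\lambda(p)$ at all times from $j$ on. Then the following hold in the local game from $(q,j)$.

- **(E)** If $(q,j)\in S_m$, descent yields no score above $2m$. If $(q,j)\in W_m$, it yields no score above $2m-1$.
- **(A)** If $(q,j)\notin W_m$, resistance yields no score below $2m$. If $(q,j)\notin S_m$, the $(m,0)$-attack neither idles nor yields a score below $2m+1$.

For (E), descent excludes the score $\infty$. Starting in $S_m$, the exit vertex lies in $S_m$, so $\lambda(p)\le m$. If the play starts in $W_m$, or visits a vertex of $S_m\cap F\subseteq W_m$, then the exit vertex lies in $W_m$ and $\lambda(p)\le m-1$.

For (A), under both strategies the exit vertex lies outside $W_m$, so $\lambda(p)\ge m$. If an attack stops before visiting $F$, the exit vertex lies outside $S_m$, so $\lambda(p)\ge m+1$. An attack that never stops visits $F$ and hence does not idle.

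**Soundness.** Let $\mathcal C_\lambda$ accept $\sigma$. The entry for $\top$ is correct. Proceed from the leaves upwards, assuming that the entries for the exits of $q$ are correct. Let $k=\lambda(q)$, and consider only $j$ so large that (a)–(c), (E) and (A) apply from $j$ on.

If $(q,j)\notin S_k$, playing the $(k,0)$-attack against the strategy of (a) contradicts (A). So $(q,j)\in S_k$. For $k=0$ we are done, so let $k\ge1$.

If $(q,j)\in S_{k-1}$, playing descent against the strategy of (c) contradicts (E). So $(q,j)\notin S_{k-1}$ for all large $j$.

Finally, suppose $(q,j)\in W_k$, and play descent against the strategy of (b). By (E), the play must idle. But descent from $W_k$ reaches $S_{k-1}$, so $(q,j')\in S_{k-1}$ for some $j'\ge j$. This was just excluded. Hence $(q,j)\in S_k\setminus W_k$ for all large $j$, and $q$ settles at level $k$.

**Completeness.** Let $\lambda=\lambda_\sigma$ and $k=\lambda(q)$. By Lemma 22, an infinite local play under any of the three strategies has a final state that is rejecting or settles. The only settling state in the region is $q$, and a play cannot return to $q$ after leaving it. So each such play has a score or idles.

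For large $j$, we have $(q,j)\in S_k\setminus W_k$. Thus (E) and (A) with $m=k$ give (a) and (b). If $k\ge1$, then (A) with $m=k-1$ gives (c). Hence $\mathcal C_{\lambda_\sigma}$ accepts $\sigma$.

**Counting.** Let $\Lambda$ consist of the hints in which every $q\in P\setminus\{\top\}$ has an exit $p$ with $\lambda(q)-\lambda(p)\in\{0,1\}$.

The hint $\lambda_\sigma$ belongs to $\Lambda$. If $k=\lambda_\sigma(q)$ is $0$, take $p=\top$. Otherwise, play the strategies of (a) and (c) against each other. The score is $2k-1$ or $2k$, so the exit reached has level $k-1$ or $k$.

Given a hint in $\Lambda$, choose one such exit for each $q$. Record three subsets of $Q$: the domain $P$, the chosen exits other than $\top$, and the nodes whose difference is $1$. The domain determines the node to which each chosen exit belongs. The three sets therefore determine the hint from the leaves upwards. So $|\Lambda|\le8^n$, and $\Lambda$ can be enumerated in time $2^{O(n)}$. ∎

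### C.3 Size of the UCAs (Proof of Theorem 18)

Call a pair $(\sigma,\sigma')$ *bad* if it violates the requirement of the notion in question, with $\sigma'$ in place of $s[\sigma]$. It suffices to build an NBA of the stated size for the bad pairs. Restrict it to pairs that agree outside $O$, project to $\sigma'\cap(I\cup O)$, and read it as a UCA. For such a pair, $\sigma'\cap(I\cup O)$ is a trace of $s$ exactly if $\sigma'=s[\sigma]$. The UCA therefore rejects a trace of $s$ exactly if some pair $(\sigma,s[\sigma])$ is bad.

**(a)** A pair is bad exactly if $\mathrm{rk}(\sigma)\le\omega k+d<\mathrm{rk}(\sigma')$ for some $k<n$ and $d$. For each $k$ and $\lambda,\lambda'\in\Lambda$, take the conjunction of

- $\mathcal C_\lambda$ on $\sigma$ and $\mathcal B^\le_{\lambda,k}$ on $(\sigma,d)$,
- $\mathcal C_{\lambda'}$ on $\sigma'$ and $\mathcal B^>_{\lambda',k}$ on $(\sigma',d)$,
- a check that the marked positions form a nonempty final segment.

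This is an ABA with $O(n)$ states. Translate it into an NBA, project the marks away, and take the union over $k,\lambda,\lambda'$. By Lemmas 16 and 17, the result accepts exactly the bad pairs. It has at most $n\cdot8^{2n}\cdot2^{O(n)}=2^{O(|\varphi|)}$ states.

**(b)** For each of the two words, the NBA guesses a chain

$$\emptyset=\tilde W_0\subseteq\tilde S_0\subseteq\tilde W_1\subseteq\dots\subseteq\tilde S_{n-1}\subseteq\tilde W_n$$

layer by layer. There are $(2n+1)^n$ choices per layer. On consecutive layers, it checks

$$\tilde S_k=\tilde W_k\cup(\mathrm{Pre}(\tilde S_k)\setminus F),\qquad\tilde W_{k+1}=\tilde S_k\cup\mathrm{Pre}(\tilde W_{k+1}).$$

It also checks two global conditions:

- **(L)** From each vertex in some $\tilde W_{k+1}\setminus\tilde S_k$, Eve can force a visit to $\tilde S_k$ without leaving $\tilde W_{k+1}$.
- **(G)** From each vertex outside $\tilde S_0$, Adam can force a visit to $F$ without entering any $\tilde S_k$ from outside.

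Let the letter at time $j$ carry the guesses for layers $j$ and $j+1$. The permitted moves and the targets in (L) and (G) can then be read off the letter and the current state of $\mathcal A$. So both conditions are expressed by ABAs with $O(n)$ states.

The true chain passes these checks. Descent gives (L). For (G), Adam makes a $k$-approach move for the largest $k<n$ such that the current vertex is outside $S_k$. This $k$ never decreases, so he reaches $F$.

No other chain passes. Assume $\tilde W_k=W_k$. The first equation gives $\tilde S_k\subseteq S_k$. From a vertex in $S_k\setminus\tilde S_k$, Eve could stay in $S_k$ while Adam, by (G), reaches $F$ outside $\tilde S_k\supseteq W_k$. This contradicts (1), so $\tilde S_k=S_k$. The second equation now gives $W_{k+1}\subseteq\tilde W_{k+1}$. Condition (L) gives the reverse inclusion, since Adam can avoid $S_k$ forever from outside $W_{k+1}$.

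Finally, the NBA guesses $k$ and marks $d$. It checks that Eve can force the vertex at time $d$ into $S_k$ on $\sigma$, and that Adam can force it out of $S_k$ on $\sigma'$. These are again ABAs with $O(n)$ states. Altogether we need $n(2n+1)^{O(n)}2^{O(n)}=2^{O(n\log n)}$ states.

**(c)** Distinguishing whether $\mathrm{rk}(\sigma)$ is finite shows that a pair is bad exactly if

- $\mathrm{rk}(\sigma)\le d<\mathrm{rk}(\sigma')$ for some $d\in\mathbb N$, or
- $\mathrm{rk}(\sigma')$ is not finite and some schedule is met by $\sigma$ but not by $\sigma'$.

With $d$ marked, Theorem 6(2) expresses the first case by an ABA with $O(n)$ states. The rank of $\sigma'$ is not finite exactly if Adam can stay outside $S_0$ forever, that is, among the vertices from which he can force a visit to $F$. This also needs $O(n)$ states.

Encode a schedule by a fresh variable $\#$ that holds infinitely often. Meeting the schedule is expressed by recursively replacing each $\psi_1\mathsf U\psi_2$ in $\varphi$ with

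$$(\psi_1\wedge\neg\#)\ \mathsf U\ \Big(\psi_2\vee\big(\psi_1\wedge\bigcirc((\psi_1\wedge\neg\#)\,\mathsf U\,\psi_2)\big)\Big).$$

The resulting formula and its negation have $O(|\varphi|)$ distinct subformulas. Combining the corresponding NBAs and projecting away the marks and $\#$ gives $2^{O(n+|\varphi|)}$ states. ∎

### C.4 Lower Bounds (Proof of Theorem 19)

**(1)** Take inputs $a,e$, an output $o$, and

$$\varphi_n=\bigcirc^{2n}o\ \vee\ \Big(\big((a\wedge\bigcirc^n\neg a)\vee(\neg a\wedge\bigcirc^na)\big)\ \mathsf R\ \neg e\Big).$$

There is no until, so all models have rank $0$. Always emitting $o$ is winning. Hence both notions coincide with winning.

For $x,y\in\{0,1\}^n$, let $u_x$ and $v_y$ be the input sequences of length $n$ with $a$-values $x$ and $y$, where $e$ holds only in the first letter of $v_y$. On inputs beginning with $u_xv_y$, the release formula holds exactly if $x\ne y$. Let $s_{x,y}$ always emit $o$, except at time $2n$ after reading $u_xv_y$. It is winning exactly if $x\ne y$.

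A recognizing UCA rejects some trace $w_x$ of $s_{x,x}$. The input of $w_x$ begins with $u_xv_x$, since all other traces belong to the strategy that always emits $o$. Fix a rejecting run on $w_x$, and let $r_x$ be its state after $n$ letters.

If $r_x=r_y$ for some $x\ne y$, then the first $n$ letters of $w_x$ followed by the rest of $w_y$ form a rejected word. This word is a trace of the winning strategy $s_{x,y}$, a contradiction. So the $2^n$ states $r_x$ are distinct.

**Padding.** For the other two parts, let $\theta_0=\mathit{true}$ and $\theta_{m+1}=\square\bigcirc(\mathit{false}\,\mathsf U\,\theta_m)$. We claim that all vertices of $\theta_m$ have rank $\omega m$ on every word.

This is clear for $m=0$. Assume it for $m$, and let $u=\mathit{false}\,\mathsf U\,\theta_m$. The vertices of $u$ are rejecting and lie in $\mathrm{Pre}(S_m)\setminus W_m$, so they have rank $\omega m+1$. The transition of $\theta_{m+1}$ is $u\wedge(\bot\vee\theta_{m+1})$. Its vertices therefore lie in $S_{m+1}\setminus S_m$. Adam can remain in $\theta_{m+1}$ or move to $\bot$, so they lie outside $W_{m+1}$. This proves the claim.

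Given an ACA with $m$ states, add $\mathcal A_{\theta_m}$ and a new non-rejecting initial state that conjoins the two initial transitions. The language is unchanged. On an accepted word, the old initial vertex lies in $W_m$, so the new one lies in $\mathrm{Pre}(S_m)\setminus\mathrm{Pre}(W_m)$ and has rank $\omega m$. For this *padded* automaton, delay-dominance thus coincides with dominance for its language.

**(2)** There are NBAs with $n$ states whose complement language $K$ needs $\Omega((0.76n)^n)$ NBA states [18]. Encode their letters by input variables. Take an ACA with $O(n)$ states for "the input lies in $K$ and $o$ occurs", and pad it. A strategy is then delay-dominant exactly if it eventually emits $o$ on every input in $K$.

For an input sequence $\gamma$, let $s_\gamma$ be silent while the input follows $\gamma$, and emit $o$ forever after a deviation. It is delay-dominant exactly if $\gamma\notin K$. Each of its traces other than $\gamma$ is also a trace of a delay-dominant strategy that emits $o$ from a fixed time on.

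A recognizing UCA therefore rejects the silent trace $\gamma$ exactly if $\gamma\in K$. Restricted to letters without $o$, it is an NBA for $K$.

**(3)** Membership follows from Theorem 18. For hardness, we reduce from single-process LTL realizability, which is 2EXPTIME-complete [15, 16].

Given $\psi$, let $\psi'=\psi\vee(a\leftrightarrow b)$ with a fresh input $a$ and a fresh output $b$. The first output is fixed before the first input is read, so $\psi'$ is realizable exactly if $\psi$ is. Every context has a model of $\psi'$, so dominance for $\psi'$ means winning. Let $m=|\psi'|+2$. By padding, the standard automaton of $\psi'\wedge\theta_m$ has a delay-dominant strategy exactly if $\psi$ is realizable. ∎

## D Deciding Compositionality (Proof of Theorem 20)

Let $G_i$ be the language of the UCA from Theorem 18(a) for process $p_i$, and let $G$ be the corresponding language for the whole system. These languages have deterministic parity automata with $2^{2^{O(|\varphi|)}}$ states and $2^{O(|\varphi|)}$ colors [14].

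Call a state of the automaton for $G_i$ *good* if some strategy of $p_i$ has all its traces accepted from that state. Solving a parity game finds the good states within the stated time.

Let $H_i$ consist of the words $w\in G_i$ with the following property. At every position $j$ of the run on $w$, every letter with the same outputs as $w_j$ leads to a good state. Deleting transitions gives an automaton for $H_i$.

The set $H_i$ consists exactly of the traces of delay-dominant strategies of $p_i$. Every such trace lies in $H_i$, since the continuation of the strategy after any next input witnesses that the next state is good. Conversely, let $w\in H_i$. Emit the outputs of $w$ as long as the input follows $w$. After the first deviation, the automaton is in a good state, so switch to a strategy witnessing this. All traces of the resulting strategy lie in $G_i$, and $w$ is one of them.

A word is a computation of a composition exactly if it restricts to a trace of each of its strategies. Hence compositionality fails exactly if some word restricts to a member of every $H_i$, but not to a member of $G$. This is a nonemptiness test for the intersection of $O(|\varphi|)$ parity automata of the above size, which takes time $2^{2^{O(|\varphi|)}}$. ∎
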